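\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\catP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\coker}{coker}

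\begin{document}

\title{On the limit mixed Hodge structure of the additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit mixed Hodge structure at infinity of the additive convolution of two arbitrary mixed Hodge modules, including its rational structure and its extension data, on the affine line and in families. We also describe the Hodge bundles of the middle convolution by explicit sections.
\end{abstract}

\maketitle

\section*{Introduction}

The numerical Hodge data of the middle convolution $V\star L$ of two irreducible nonconstant polarized Hodge modules on $\A^1$ are known. Dettweiler and Sabbah \cite{DS} and Martin \cite{Martin} computed them for a Kummer module $L$, the case needed in Katz's algorithm \cite{Katz}, and Dettweiler and Reiter \cite{DR} did so for any $L$. The final result of \cite{DR}, Theorem~5.9, writes the nearby cycles $\psi_\infty(V\star L)$ as a sum of seven families of Jordan blocks, built from $\psi_\infty V$, $\psi_\infty L$ and the parabolic cohomology of $V$ and $L$. Its proof compares dimensions, so it describes the limit mixed Hodge structure after grading by the weight filtration.

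Here we determine the limit mixed Hodge structure itself, functorially, and without assuming purity or irreducibility. Two changes are needed. The space $\psi_\infty M$ is replaced by the limit $\Psi(M)$ of the relative cohomology $H^0(\A^1,\{t\};M)$ for $t\to\infty$. The tensor product is replaced by a product $\circledast$ whose Hodge filtration is moved by the operator
\[
\frac{\Gamma(1-A)\,\Gamma(1-B)}{\Gamma(1-C)},
\]
where $A,B,C$ are the residues of the two factors and of their product, nilpotent parts included (Definition~\ref{defprod}).

\medskip
In Section~\ref{seclimit}, Theorem~\ref{main}, we prove for all mixed Hodge modules $M,L$ on $\A^1$, with rational, real or complex coefficients, that the topological K\"unneth map is an isomorphism of mixed Hodge structures
\[
\Psi(M)\circledast\Psi(L)\simeq\Psi(M\star L).
\]
If $M$ and $L$ have no constant submodules or quotients, then $\psi_\infty(M\star L)$ is the image of $T-1$ on this space, $T$ being the monodromy. The formula of \cite{DR} follows by passing to $\gr^W$. We also obtain the limit mixed Hodge structure at infinity of $f(x)+g(y)$ for arbitrary polynomials $f,g$. The proof rests on the asymptotics of convolution integrals in Section~\ref{secsections} and does not use the numerical results quoted above.

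\medskip
In Section~\ref{secbundles} the same integrals yield the Hodge bundles of the convolution (Theorem~\ref{bundles}), whose ranks and degrees were found in \cite{DR}.

\medskip
In Section~\ref{secfamilies} we allow arbitrary mixed Hodge modules on $X\times\A^1$ and $Y\times\A^1$. Theorem~\ref{families} computes the nearby cycles at infinity of their convolution as a mixed Hodge module on $X\times Y$. For $X$ and $Y$ a point, it also covers the modules with constant submodules or quotients.

\medskip
In Section~\ref{secsharp} we show that neither change can be avoided. The graded isomorphism of \cite{DR} does not in general lift to the nilpotent orbits, and $\psi_\infty(V\star L)$ is not determined by the limits and the parabolic cohomology of $V$ and $L$. We also show that the analogue of Theorem~\ref{families} for the group $\A^2$ is false.

\medskip
Several earlier results are close to ours. The K\"unneth map and its compatibility with the monodromy are known, see \cite{DN} for polynomials and \cite{FJ} for perverse sheaves. N\'emethi and Sabbah \cite{NS} proved the Thom--Sebastiani formula for the spectrum at infinity of tame functions. For general $M$, the multiplicativity of the spectrum of $\Psi(M)$ follows from the K\"unneth formula in irregular Hodge theory \cite{Sab18} and the stationary phase formula of Qin and Zhang (\cite{QZ}, Proposition~3.0.1), which builds on \cite{Sab97}. At finite singularities, the Thom--Sebastiani theorem for mixed Hodge modules is due to Saito \cite{Sa26}, who points out a twist between its Betti and de Rham versions; a motivic lift is given in \cite{DeS}. Section~\ref{secfamilies} adapts the specialization method of Deligne and Saito from \cite{Sa26}. Beta integrals are classical in the local Thom--Sebastiani theorem \cite{Va}, and the correction of a limit Hodge filtration by the Gamma function of the residue occurs in the work of Hertling and Sevenheck \cite{HS}.

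\section{Preliminary results}\label{secprel}

By a Hodge module we mean an algebraic mixed Hodge module \cite{Sa90} with coefficients in $\Bbbk=\QQ$, $\RR$ or $\CC$. For $\Bbbk\neq\QQ$ the local monodromy eigenvalues may be any numbers of modulus one, cf.~\cite{DS}, Section~3.2, and \cite{SS}. A complex object is regarded as a real one with an action of $\CC$. A product over $\CC$ is then the summand of the product over $\RR$ on which the two actions agree. Since our isomorphisms are functorial, we may assume $\Bbbk\subset\RR$ in their proofs.

A Hodge module and its underlying left $\mathcal D$-module are denoted by the same letter. Hodge filtrations are decreasing and indexed so that a variation keeps its filtration. A variation of weight $w-1$ on a curve gives a module of weight $w$. On $\A^1$ we write $\partial$ for the derivative and $H^k(M)$, $H^k_c(M)$ for the cohomology of the perverse sheaf of $M$. Thus $H^{-1}(M)$ and $H^0(M)$ are, over $\CC$, the kernel and cokernel of $\partial$ on global sections.

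\begin{defn}
A \emph{monodromic Hodge structure} is a mixed Hodge structure $H$ with an operator $T=T_se^N$. Here $T_s$ is a semisimple automorphism of $H$ with eigenvalues of modulus one (roots of unity if $\Bbbk=\QQ$), and $N:H\to H(-1)$ is a morphism commuting with $T_s$. The \emph{residue} is the endomorphism $A$ of $H_\CC$ with eigenvalues in $[0,1)$ and $T=\exp(-2\pi\ii A)$. Its generalized eigenspaces are denoted by $H_a$, and we put
\[
\wh W_kH:=W_kH_0\oplus W_{k-1}H_{\neq0}.
\]
\end{defn}

\begin{defn}\label{defprod}
Let $H,H'$ be monodromic Hodge structures with residues $A,B$. We define $H\circledast H'$ to be the $\Bbbk$-vector space $H\otimes H'$ with the operator $T\otimes T'$, whose residue on $H_a\otimes H'_b$ is $C=A+B-\lfloor a+b\rfloor$, and with the following filtrations. The weight filtration is the one for which $\wh W$ is the tensor product of the filtrations $\wh W$ of $H$ and $H'$. The Hodge filtration is
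\[
F^r(H\circledast H'):=G\Big(\bigoplus_{a,b}\ \sum_{p+q+\lfloor a+b\rfloor=r}F^pH_a\otimes F^qH'_b\Big),
\qquad G:=\frac{\Gamma(1-A)\,\Gamma(1-B)}{\Gamma(1-C)}.
\]
\end{defn}

The Gamma factors are defined by Taylor expansion at the eigenvalues and are invertible. The filtration $\overline F$ is given by the same formula, with the residues $\overline A,\overline B,\overline C$ of the inverse monodromies in place of $A,B,C$. On $H_a$ the eigenvalue of $\overline A$ is $\bar a=1-a$ if $a\neq0$, and $\bar a=0$ if $a=0$.

\begin{lemma}
$H\circledast H'$ is a monodromic Hodge structure.
\end{lemma}

\begin{proof}
The operator $G$ commutes with $T$, preserves $W$, and acts on $\gr^W(H_a\otimes H'_b)$ by a nonzero scalar. Hence vectors of types $(p,p')$ in $\gr^WH_a$ and $(q,q')$ in $\gr^WH'_b$ have a product of type $(p+q+\lfloor a+b\rfloor,\,p'+q'+\lfloor\bar a+\bar b\rfloor)$. If $c$ is the fractional part of $a+b$, then
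\[
\lfloor a+b\rfloor+\lfloor\bar a+\bar b\rfloor=(a+\bar a)+(b+\bar b)-(c+\bar c),
\]
which is the shift of weights prescribed by $\wh W$.
\end{proof}

The product $\circledast$ is exact in each variable, and $(E\otimes H)\circledast H'=E\otimes(H\circledast H')$ if $E$ has trivial monodromy.

Let $M$ be a Hodge module on $\A^1$. Near $\infty$ it is an admissible variation. Its limit $H=\psi_\infty M$ with respect to the coordinate $1/x$ is a monodromic Hodge structure on the space of flat sections over the real ray $x\gg0$. On this ray a section $m$ of $M$ is an $H_\CC$-valued function, with a convergent expansion in terms $x^{-\gamma}(\log x)^k$, $\gamma\in\RR$. The \emph{order} of $m$ is the least $\gamma$ which occurs. If $m$ has order $\geq a$ with $a\in[0,1)$, then
\begin{equation}\label{symbol}
m(x)=x^{-A}\sigma_a(m)+O(x^{-a-\varepsilon})
\end{equation}
for a unique $\sigma_a(m)\in H_a$ and some $\varepsilon>0$.

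For $a\in\RR$ let $\cE^p_a$ be the coherent sheaf on $\PP^1$ which extends $F^pM$ by the sections of order $\geq a$, and put
\[
E^p_a(M):=H^0(\PP^1,\cE^p_a).
\]
By the definition of the limit Hodge filtration, $\sigma_a$ maps the stalk of $\cE^p_a$ at $\infty$ onto $F^pH_a$ for $a\in[0,1)$.

Let $s:\A^1\times\A^1\to\A^1$ be the sum. We put $M\star_*L=s_*(M\boxtimes L)$ and $M\star_!L=s_!(M\boxtimes L)$. The \emph{middle convolution} $M\star L$ is the image of $\cH^0(M\star_!L)\to\cH^0(M\star_*L)$. We call $M$ \emph{acyclic} if $H^*(M)=0$. With $j_0:\Gm\hookrightarrow\A^1$ we set
\[
\one:=j_{0!}\Bbbk[1],\qquad \Pi M:=M\star_*\one .
\]
The next lemma is well known, cf.~\cite{KS}, Section~4, and \cite{FJ}. In it, $\underline E$ is the constant module with fibre $E$.

\begin{lemma}\label{Pi}
\begin{enumerate}
\item $\Pi$ is an exact functor with values in acyclic modules which kills the constant modules. There is an exact sequence
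\[
0\to\underline{H^{-1}(M)}\to M\to\Pi M\to\underline{H^0(M)}\to0 .
\]
\item If $L$ is acyclic, then $M\mapsto M\star_*L=\Pi M\star_*L$ is an exact functor with values in acyclic modules.
\item The modules $\cH^k(M\star_*L)$, $k\neq0$, are constant, and $\Pi\cH^0(M\star_*L)=\Pi M\star_*\Pi L$.
\item $\Pi(M\star L)=\Pi M\star_*\Pi L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphisms come from the sequence $0\to\delta_0\to\one\to\Bbbk[1]\to0$, where $\delta_0$ is the unit of $\star_*$. Their properties can be checked on global sections of $\mathcal D$-modules. The relative de Rham complex shows that $M\star_*L$ is the derived tensor product over $\CC[\partial]$. Moreover $\one=\CC[\partial,\partial^{-1}]$, so $\Pi M=M[\partial^{-1}]$. A module is constant if and only if $\partial$ is locally nilpotent on it, and acyclic if and only if $\partial$ is bijective. By regularity, $\partial-c$ is injective for $c\neq0$. Hence an acyclic module is flat over $\CC[\partial]$, and (i)--(iii) follow.

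For (iv), use the coordinates $(x,t=x+y)$ and compactify $s$ to $\PP^1\times\A^1\to\A^1$. The module $M\boxtimes L$ is smooth on a punctured neighbourhood of $\{\infty\}\times\A^1$. The cone of $M\star_!L\to M\star_*L$ therefore has locally constant, hence constant, cohomology.
\end{proof}

\begin{defn}
Put $\Psi(M):=\psi_\infty(\Pi M)$, and let $\iota:\psi_\infty M\to\Psi(M)$ be the natural morphism.
\end{defn}

The functor $\Psi$ is exact. The fibre of $\Pi M$ at a general point $t$ is $H^0(\A^1,\{t\};M)$, so this is the limit named in the introduction. Let $\catP$ be the class of modules without nonzero constant submodules or quotients. Equivalently, $H^{-1}(M)=H^1_c(M)=0$.

\begin{lemma}\label{propP}
Let $M,L\in\catP$.
\begin{enumerate}
\item $M\star L\in\catP$.
\item $\iota$ is injective with image $(T-1)\Psi(M)$. As mixed Hodge structures, $\coker\iota=H^0(M)$ and $\ker(T-1\mid\Psi(M))=H^0_c(M)$.
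\end{enumerate}
\end{lemma}

\begin{proof}
The modules $M$ and $L$ are torsion free over $\CC[\partial]$, and so are $M\star_*L$ and its submodule $M\star L$. Together with the dual statement this gives (i), cf.~\cite{Katz}, Section~2.6.

By Lemma~\ref{Pi}(i), $\iota$ is injective with cokernel $H^0(M)$, on which $T$ acts trivially. The same sequence gives $H^0_c(\Pi M)=H^0_c(M)$ and $H^1_c(\Pi M)=H^0(M)(-1)$. Since $\Pi M$ is acyclic, its cohomology with compact supports is the shifted cohomology of a punctured disc at $\infty$. Thus $H^0_c(\Pi M)=\ker(T-1)$ and $\dim H^1_c(\Pi M)=\dim\coker(T-1)$. The inclusion of $(T-1)\Psi(M)$ in the image of $\iota$ is therefore an equality.
\end{proof}

\section{Convolution of sections}\label{secsections}

In this section $M$ and $L$ are acyclic, $P=M\star_*L$, $H=\psi_\infty M$ and $H'=\psi_\infty L$. We first show that the limit Hodge filtration is realized by global sections. This is close to the comparison with the Brieskorn lattice in \cite{Sab97}.

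\begin{prop}\label{lift}
\begin{enumerate}
\item $\partial:E^{p+1}_0(M)\to E^p_1(M)$ is bijective.
\item $\sigma_a:E^p_a(M)\to F^pH_a$ is surjective for $a\in[0,1)$.
\item $E^p_0(M)$ generates the $\mathcal O_{\A^1}$-module $F^pM$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $\cE^{p+1}_0\xrightarrow{\partial}\cE^p_1\,dx$ is the step $F^{p+1}$ of the de Rham complex of $M$ with a logarithmic pole at $\infty$. By the strictness of direct images (\cite{Sa90}, 2.14 and 3.11), its hypercohomology injects into $H^*(M)=0$. Hence
\[
\partial:H^k(\PP^1,\cE^{p+1}_0)\xrightarrow{\ \sim\ }H^k(\PP^1,\cE^p_1),\qquad k=0,1.
\]
The case $k=0$ is (i). The quotient $\cE^{p+1}_0/\cE^{p+1}_1$ has finite support, so $H^1(\cE^{p+1}_1)$ maps onto $H^1(\cE^{p+1}_0)\simeq H^1(\cE^p_1)$. As $\cE^p_1=0$ for $p\gg0$, descending induction gives $H^1(\cE^p_1)=0$ for all $p$.

The kernel of $\sigma_a$ on $\cE^p_a$ contains $\cE^p_1$ with a quotient of finite support. Its $H^1$ therefore vanishes, which proves (ii). Finally, $H^1(\cE^p_0(-1))=H^1(\cE^p_1)=0$ implies that $\cE^p_0$ is globally generated.
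\end{proof}

We recall the K\"unneth map. Fix $\rho>2$ such that the singular points of $M$ and $L$ satisfy $|x|<\rho-1$. For real $t>4\rho$ the fibre $P_t$ is the cohomology of $M(x)\otimes L(t-x)$ on $\CC$. Cover $\CC$ by
\[
U_1=\{\operatorname{Re}x<t-\rho+1\},\qquad U_2=\{\operatorname{Re}x>\rho-1\}.
\]
On $U_1$ the second factor is a constant local system, and the first factor has the same cohomology as on $\CC$, namely zero. The same holds on $U_2$ with the factors exchanged. On $U_1\cap U_2$ the product is constant with fibre $H\otimes H'$. The Mayer--Vietoris boundary is thus an isomorphism of $\Bbbk$-vector spaces
\[
\kappa:H\otimes H'\xrightarrow{\ \sim\ }\psi_\infty P,
\]
functorial in $M$ and $L$. Rotating the half planes with $t$ extends it to an isomorphism of local systems $M_{t/2}\otimes L_{t/2}\simeq P_t$ on $|t|>4\rho$. So $\kappa$ commutes with the monodromy.

For global sections $m$ of $M$ and $l$ of $L$, let $m\star l$ be the section of $P$ given by the relative form
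\[
\omega=m(x)\otimes l(t-x)\,dx .
\]
One has $\partial(m\star l)=m\star\partial l=\partial m\star l$. Since the hypercohomology of the analytic de Rham complex on $U_k$ vanishes, $\omega$ has a unique primitive $\eta_k$ on $U_k$. With the appropriate sign of $\kappa$ we have $\kappa^{-1}(m\star l)(t)=\eta_1-\eta_2$, that is,
\begin{equation}\label{MV}
\kappa^{-1}(m\star l)(t)=\eta_1(\rho)+\int_\rho^{t-\rho}\omega-\eta_2(t-\rho).
\end{equation}

\begin{prop}\label{beta}
Let $a,b\in[0,1)$, $e=\lfloor a+b\rfloor$ and $c=a+b-e$. For $m\in E^p_a(M)$ and $l\in E^q_b(L)$ one has
\[
\partial^{1-e}(m\star l)\in E^{p+q+e}_c(P),\qquad
\sigma_c\big(\partial^{1-e}(m\star l)\big)=\kappa\,G\big(\sigma_a(m)\otimes\sigma_b(l)\big).
\]
\end{prop}

The proof needs a bound for the outer terms of \eqref{MV}. Let $D$ be the disc $|x|\leq2\rho$. If $f$ is holomorphic near $D$, then $fm$ has a unique primitive near $D$, again by acyclicity. Let $I(f)\in H_\CC$ be its value at $\rho$.

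\begin{lemma}\label{bound}
For fixed $m$ one has $\|I(f)\|\leq\mathrm{const}\cdot\sup_D|f|$.
\end{lemma}

\begin{proof}
Join each singular point $z$ of $M$ to $\rho$ by a simple path $\gamma_z$ in $D$, straight near $z$, such that the paths meet only at $\rho$. Let $K_z\subset H_\CC$ consist of the flat sections which extend along $\gamma_z$ to a horizontal section of $M$ near $z$. A vector lying in all $K_z$ extends to a global horizontal section, so it vanishes because $H^{-1}(M)=0$. It therefore suffices to bound $I(f)$ modulo each $K_z$.

Choose a polynomial $Q$, with zeros at the singular points only, such that $Qm$ lies in the step $V^1$ of the Kashiwara--Malgrange filtration at every $z$. This step is the Deligne lattice with exponents in $[1,2)$. So for holomorphic $g$ the convergent integral $\int_z^xgQm$ is a primitive of $gQm$ in $M$ near $z$. Hence
\[
I(gQ)\equiv\int_{\gamma_z}gQm\,dx\pmod{K_z},
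\]
and $\|I(gQ)\|\leq\mathrm{const}\cdot\sup_D|g|$. A general $f$ is $gQ+f_0$ with a polynomial $f_0$ of degree $<\deg Q$. By Cauchy's estimates and the maximum principle, $f_0$ and $g$ are bounded by a constant times $\sup_D|f|$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{beta}]
We begin with the Hodge level. Assume $a+b\geq1$. The product $m(x)\otimes l(t-x)$ is a section of $F^{p+q}(M\boxtimes L)$. Let $\overline{\mathcal M}$ be the $*$-extension of $M\boxtimes L$ to $\PP^1_x\times\A^1_t$. Along $\{\infty\}\times\A^1$ the product has order $\geq1$, so $\omega$ is a logarithmic form with coefficients in the Deligne lattice with exponents in $[0,1)$. By the formula for the Hodge filtration of a $*$-extension (\cite{Sa90}, 2.8 and 3.11), $\omega$ is a global section of $\Omega^1_{\PP^1}\otimes F^{p+q}\overline{\mathcal M}$. This sheaf is the last term of the step $F^{p+q+1}$ of the relative de Rham complex. Hence $m\star l\in F^{p+q+1}P$. If $a+b<1$, the same argument applies to $m$ and $\partial l\in E^{q-1}_{b+1}(L)$ and gives $\partial(m\star l)\in F^{p+q}P$.

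Put $h=\sigma_a(m)$ and $h'=\sigma_b(l)$. For $x\in D$ the coordinates of $l(t-x)$ in a flat basis are $O(t^{-b}\log^kt)$ for some $k$, uniformly in $x$. Lemma~\ref{bound} gives $\eta_1(\rho)=O(t^{-b}\log^kt)$, and likewise $\eta_2(t-\rho)=O(t^{-a}\log^kt)$.

Now insert \eqref{symbol} for $m$ and $l$ into the integral in \eqref{MV}, with $\varepsilon$ so small that $a+\varepsilon<1$ and $b+\varepsilon<1$. The remainders contribute $O(t^{1-a-b-\varepsilon}\log^kt)$. Extending the integral of the leading terms to $[0,t]$ adds $O((t^{-a}+t^{-b})\log^kt)$. Both $-a$ and $-b$ are less than $1-a-b-\varepsilon$. Therefore
\begin{align*}
\kappa^{-1}(m\star l)(t)&=\int_0^tx^{-A}h\otimes(t-x)^{-B}h'\,dx+O(t^{1-a-b-\varepsilon/2})\\
&=t^{1-A-B}\,\frac{\Gamma(1-A)\Gamma(1-B)}{\Gamma(2-A-B)}(h\otimes h')+O(t^{1-a-b-\varepsilon/2}),
\end{align*}
by Euler's Beta integral for the commuting operators $A,B$.

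If $e=1$, then $C=A+B-1$ and the main term is $t^{-C}G(h\otimes h')$. If $e=0$, then $C=A+B$ and the derivative of the main term is $t^{-C}G(h\otimes h')$. The estimate may be differentiated, because $m\star l$ has a convergent expansion in terms $t^{-\gamma}(\log t)^k$ with real $\gamma$. In both cases we obtain the order and the symbol stated.
\end{proof}

\section{Transformation of the limit mixed Hodge structure at $\infty$ under middle convolution}\label{seclimit}

Let $M,L$ again be arbitrary. By Lemma~\ref{Pi}(iv), the K\"unneth map of $\Pi M$ and $\Pi L$ has target $\Psi(M\star L)$.

\begin{thm}\label{main}
Let $M,L$ be Hodge modules on $\A^1$.
\begin{enumerate}
\item The K\"unneth map is an isomorphism of monodromic Hodge structures
\[
\kappa:\Psi(M)\circledast\Psi(L)\xrightarrow{\ \sim\ }\Psi(M\star L).
\]
\item If $M,L\in\catP$, it restricts to an isomorphism
\[
(T-1)\big(\Psi(M)\circledast\Psi(L)\big)\xrightarrow{\ \sim\ }\psi_\infty(M\star L),
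\]
where the left hand side carries the filtrations of a subobject.
\end{enumerate}
\end{thm}

The weights are controlled by the following lemma. Put $\Lambda_k\Psi(M):=\Psi(W_kM)$.

\begin{lemma}\label{weights}
On $\Psi(M)$, the filtration $\wh W$ is the monodromy filtration of $N$ relative to $\Lambda$.
\end{lemma}

\begin{proof}
We have $N\wh W_k\subset\wh W_{k-2}$. The functor $\Psi$ is exact, and morphisms of monodromic Hodge structures are strict for $\wh W$. So we must show that $\wh W$ is the monodromy filtration centred at $w$ when $M$ is pure of weight $w$. By semisimplicity we may discard the constant summands and assume $M\in\catP$.

The filtration $W$ on $\psi_\infty M$ is the monodromy filtration centred at $w-1$. This settles the part $\Psi(M)_{\neq0}=(\psi_\infty M)_{\neq0}$. Write $\psi_0\subset\Psi_0$ for the unipotent parts. By Lemma~\ref{propP}(ii), the morphism $N:\Psi_0\to\psi_0(-1)$ is onto, and its kernel $H^0_c(M)$ has weights $\leq w$. The quotient $\Psi_0/\psi_0=H^0(M)$ has weights $\geq w$. For $k\geq1$ all three maps in
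\[
\gr^W_{w+k}\Psi_0\xrightarrow{\ N\ }\gr^W_{w+k-2}\psi_0\xrightarrow{\ N^{k-1}\ }\gr^W_{w-k}\psi_0\longrightarrow\gr^W_{w-k}\Psi_0
\]
are therefore bijective, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i) we may assume that $M$ and $L$ are acyclic. Let $P=M\star_*L$. By Proposition~\ref{lift}(ii), the step $F^r(\Psi(M)\circledast\Psi(L))$ is spanned by the vectors $G(\sigma_a(m)\otimes\sigma_b(l))$ with $m\in E^p_a(M)$, $l\in E^q_b(L)$ and $p+q+\lfloor a+b\rfloor=r$. By Proposition~\ref{beta}, $\kappa$ maps them into $F^r\Psi(P)$.

For the weights, consider the submodules
\[
P_k=\sum_{i+j=k}\Pi(W_iM)\star_*\Pi(W_jL)\subset P.
\]
By Lemma~\ref{Pi},
\[
P_k/P_{k-1}=\bigoplus_{i+j=k}\Pi(\gr^W_iM\star\gr^W_jL).
\]
The module $\gr^W_iM\star\gr^W_jL$ is the image of a module of weights $\leq i+j$ in a module of weights $\geq i+j$, so it is pure. Thus the nonconstant composition factors of $P_k$ have weights $\leq k$, and those of $P/P_k$ have weights $>k$. It follows that $P_k$ and $W_kP$ are both constant modulo their intersection, whence $\Psi(P_k)=\Lambda_k\Psi(P)$. Since $\kappa$ is functorial, it carries $\Lambda\otimes\Lambda$ to $\Lambda$.

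Relative monodromy filtrations are unique (\cite{De}, 1.6.13). They are also compatible with tensor products, as follows from the case of ordinary monodromy filtrations (\cite{De}, 1.6.9) by splitting $\Lambda$ and $\wh W$ simultaneously. Lemma~\ref{weights} now shows that $\kappa$ carries $\wh W\otimes\wh W$ to $\wh W$.

Hence $\kappa$ is a bijective morphism of mixed Hodge structures, and so an isomorphism. Claim (ii) follows from (i) and Lemma~\ref{propP}.
\end{proof}

To compare with \cite{DR}, let $J^i(a,l)$ denote a graded Jordan block of size $l$ and residue $a$ whose primitive vector has Hodge degree $i$. As in \cite{DR}, only this degree is recorded, and a twist $(-1)$ raises it by one.

\begin{cor}\label{graded}
Let $V,L$ be irreducible nonconstant complex Hodge modules.
\begin{enumerate}
\item $\gr^W\Psi(V)$ arises from $\gr^W\psi_\infty V$ by replacing each $J^i(0,l)$ with $J^{i+1}(0,l+1)$ and adding $H^1_{\rm par}(V)$ with trivial monodromy.
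\item $\gr^W\psi_\infty(V\star L)$ arises by summing $J^i(a,l)\otimes J^j(b,m)(-\lfloor a+b\rfloor)$ over all pairs of blocks of $\gr^W\Psi(V)$ and $\gr^W\Psi(L)$, and then replacing each unipotent block $J^r(0,n)$ with $J^{r-1}(0,n-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $w$ be the weight of $V$. By Lemma~\ref{propP}(ii), the unipotent part of $\gr^W\psi_\infty V$ is the image of $N$ on that of $\gr^W\Psi(V)$. This accounts for the unipotent blocks of size $\geq2$. By Lemma~\ref{weights}, those of size one form $\gr^W_w\coker\iota=\gr^W_wH^0(V)=H^1_{\rm par}(V)$. Claim (ii) follows from Theorem~\ref{main}(ii), since $G$ is a scalar on each graded product of blocks.
\end{proof}

The space $\gr^W\Psi(V)$ has three parts: the non-unipotent blocks, the enlarged unipotent blocks, and $H^1_{\rm par}(V)$. Multiplying out in (ii) gives the seven sums in \cite{DR}, Theorem~5.9.

For a morphism $f:X\to\A^1$ from any complex variety, let $\Psi^k(f):=\Psi(\cH^kf_*\QQ_X)$. This is the limit mixed Hodge structure of $H^k(X,f^{-1}(t);\QQ)$ for $t\to\infty$. For a nonconstant polynomial it is the limit of the reduced cohomology $\wt H^{k-1}(f^{-1}(t),\QQ)$.

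\begin{cor}\label{functions}
Let $f:X\to\A^1$ and $g:Y\to\A^1$ be arbitrary morphisms and let $(f\oplus g)(x,y)=f(x)+g(y)$. Then
\[
\Psi^k(f\oplus g)\simeq\bigoplus_{i+j=k}\Psi^i(f)\circledast\Psi^j(g).
\]
\end{cor}

\begin{proof}
We have $(f\oplus g)_*\QQ=s_*(f_*\QQ\boxtimes g_*\QQ)$. The Leray spectral sequence of $s_*$ has the terms
\[
\bigoplus_{i+j=k}\cH^n(\cH^if_*\QQ\star_*\cH^jg_*\QQ).
\]
By Lemma~\ref{Pi} the exact functor $\Psi$ kills those with $n\neq0$. Theorem~\ref{main}(i) computes the others.
\end{proof}

\section{Transformation of the Hodge bundles under middle convolution}\label{secbundles}

The limit at $\infty$ also controls the Hodge filtration on the whole line, singular points included.

\begin{thm}\label{bundles}
Let $M,L$ be Hodge modules on $\A^1$ and $P=\Pi(M\star L)$. Then $F^rP$ is generated over $\mathcal O_{\A^1}$ by the finite dimensional space
\begin{equation}\label{span}
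E^r_0(P)=\sum_{p+q=r-1}\ \sum_{0\leq a\leq1}E^p_a(\Pi M)\star E^q_{1-a}(\Pi L).
\end{equation}
If $M,L\in\catP$, then $M\star L$ is the smallest submodule of $P$ with constant quotient, and $F^r(M\star L)=(M\star L)\cap F^rP$.
\end{thm}

In other words, the Hodge bundles of $P$ are spanned by those products $m(x)\,l(t-x)\,dx$ which have at most a logarithmic pole at $x=\infty$.

\begin{proof}
The last assertion follows from Lemmas~\ref{Pi}(i) and \ref{propP}(i) and the strictness of morphisms. By Proposition~\ref{lift}(iii) it remains to prove \eqref{span}. We may assume that $M$ and $L$ are acyclic. Let $S^r$ be the right hand side.

Let $m\in E^p_a(M)$ and $l\in E^q_{1-a}(L)$ with $p+q=r-1$. If $0<a<1$, then $m\star l\in E^r_0(P)$ by Proposition~\ref{beta}. If $a=0$, then $l=\partial l'$ with $l'\in E^{q+1}_0(L)$ by Proposition~\ref{lift}(i), and again $m\star l=\partial(m\star l')\in E^r_0(P)$. The case $a=1$ is symmetric. Thus $S^r\subset E^r_0(P)$.

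Conversely, the sections $\partial^{1-e}(m\star l)$ of Proposition~\ref{beta} with $p+q+e=r$ lie in $S^r$. Indeed, for $e=1$ we have $l\in E^q_{1-a}(L)$, and for $e=0$ we have $m\in E^p_0(M)$ and $\partial l\in E^{q-1}_1(L)$. By Theorem~\ref{main} and Proposition~\ref{lift}(ii), their symbols span $F^r(\psi_\infty P)_c$ for every $c\in[0,1)$. So if an element of $E^r_0(P)$ has order $c<1$, we can raise its order by subtracting an element of $S^r$. Only finitely many orders occur in $[0,1)$. Hence
\[
E^r_0(P)=S^r+E^r_1(P)=S^r+\partial E^{r+1}_0(P).
\]
The rule $\partial(m\star l)=m\star\partial l$ gives $\partial S^{r+1}\subset S^r$. Since $E^r_0(P)=0$ for $r\gg0$, the claim follows by descending induction on $r$.
\end{proof}

\section{Transformation of nearby cycles at $\infty$ under convolution in families}\label{secfamilies}

Let $X,Y$ be smooth varieties and let $M,L$ be Hodge modules on $X\times\A^1$ and $Y\times\A^1$, with arbitrary supports. Their convolutions on $X\times Y\times\A^1$ are defined as before. Now \emph{constant} means pulled back from the base, and \emph{acyclic} means that the direct image to the base vanishes. Lemma~\ref{Pi}(i)--(iii) holds with the same proof, locally on the base. We write $\psi_\infty$ for the exact functor of nearby cycles along $1/x$, and $\Psi=\psi_\infty\Pi$. Their values are Hodge modules on the base with operators $T_s$ and $N$.

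We first extend $\circledast$ to such objects. Let $f\in\Bbbk[T]$ be separable with roots of modulus one (roots of unity if $\Bbbk=\QQ$), and let
\[
R=\Bbbk[T]/(f^n)=\bigoplus_{0\leq k<n}\Bbbk[T_s]\,N^k .
\]
Giving the $k$-th summand the type $(-k,-k)$ makes $R$ an algebra in mixed Hodge structures. With multiplication by $T$ it is also a monodromic Hodge structure. We always take $f^n$ to annihilate the monodromy of the finitely many objects under consideration, so that these are $R$-modules. The constructions below are compatible with enlarging $R$. For $R$-modules $H$ on $X$ and $H'$ on $Y$ we put
\[
H\circledast H':=(H\boxtimes H')\otimes_{R\otimes R}(R\circledast R).
\]
The underlying perverse sheaf is that of $H\boxtimes H'$. Over a point this agrees with Definition~\ref{defprod}, by exactness and because $H=H\otimes_RR$.

Let $q:X\times\A^1\times\Gm\to X\times\A^1$ be the map $(\xi,u,v)\mapsto(\xi,uv)$. The \emph{specialization at infinity}
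\[
\Sp M:=\psi_{v=\infty}(q^*M[1])
\]
is a Hodge module on $X\times\A^1$, and $\Sp$ is exact. On sheaves it is a variant of the smash functor of \cite{DHMS}.

\begin{thm}\label{families}
The following isomorphisms and exact sequence of Hodge modules exist and are functorial in $M$ and $L$. In {\rm(ii)} and {\rm(iii)} they respect the monodromy.
\begin{enumerate}
\item $\Sp\cH^k(M\star_?L)\simeq\cH^k(\Sp M\star_?\Sp L)$ for $?\in\{!,*\}$ and all $k$, and $\Sp(M\star L)\simeq\Sp M\star\Sp L$.
\item $\Psi(\cH^0(M\star_*L))\simeq\Psi(M)\circledast\Psi(L)$.
\item With the middle arrow $(\iota\circledast1,\,-1\circledast\iota)$,
\begin{multline*}
0\to\psi_\infty\cH^{-1}(M\star_*L)\to\psi_\infty M\circledast\psi_\infty L\\
\to\big(\Psi(M)\circledast\psi_\infty L\big)\oplus\big(\psi_\infty M\circledast\Psi(L)\big)\to\psi_\infty\cH^0(M\star_*L)\to0 .
\end{multline*}
\end{enumerate}
\end{thm}

The complex $M\star_*L$ has no other cohomology, and $\star_!$ is obtained by duality. Moreover, $\psi_\infty(M\star L)$ is a subobject of the last term in (iii). Its filtrations are thus the ones induced on the underlying perverse subsheaf, with no condition on $M$ or $L$.

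We need two lemmata. Let $\cR$ be the nilpotent orbit of $R$. This is the admissible variation on $\Gm$ with local system $(R,T)$, weight filtration $W$ and Hodge filtration $x^{-A}F$ at $x$. It is locally free of rank one over $R$, and
\begin{equation}\label{mult}
\psi_\infty\cR[1]=R,\qquad \cR(uv)=\cR(u)\otimes_R\cR(v).
\end{equation}
Let $K$ be a Hodge module on $Z\times\Gm$, and let $j$ and $i$ be the inclusions of $Z\times\Gm$ and $Z\times\{\infty\}$ in their union. We use Beilinson's description of nearby cycles (\cite{Be}; for Hodge modules cf.~\cite{Sa90}, 2.24, and \cite{Sa26}, Section~3):
\begin{equation}\label{Beil}
\cH^{-1}i^*j_*(K\otimes\cR^\vee)=(\psi_\infty K\otimes R^\vee)^T=\psi_\infty K .
\end{equation}
For an $R$-module $H$ on $X$ put $\wt H:=j_{0!}(H\boxtimes_R\cR[1])$, a Hodge module on $X\times\A^1$.

\begin{lemma}\label{mono}
\begin{enumerate}
\item $\wt H$ is acyclic, $\psi_\infty\wt H=H$, and $\psi_\infty(\wt H\star_*\wt{H'})=H\circledast H'$.
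\item There is a natural morphism $\wt{\psi_\infty M}\to\Sp M$ which is an isomorphism over $X\times\Gm$. In particular $\psi_\infty\Sp M=\psi_\infty M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\wt R=j_{0!}\cR[1]$ is acyclic, and $\wt H$ is the cokernel of a morphism $(H\otimes R)\boxtimes\wt R\to H\boxtimes\wt R$. This gives the first two claims of (i). Convolution of acyclic modules and $\psi_\infty$ are exact, and they commute with external products by modules on the base. Hence
\[
\psi_\infty(\wt H\star_*\wt{H'})=(H\boxtimes H')\otimes_{R\otimes R}\psi_\infty(\wt R\star_*\wt R).
\]
By Theorem~\ref{main} the last factor is $R\circledast R$, and the identification is $R\otimes R$-linear by functoriality.

For (ii), restrict to $u\neq0$ and replace the coordinate $v$ by $x=uv$. This change of coordinates extends across $v=\infty$. By \eqref{mult},
\[
q^*M\otimes\cR^\vee(v)=(M\otimes\cR^\vee)(x)\boxtimes_R\cR(u).
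\]
The functor $\cH^{-1}i^*j_*$ commutes with $\boxtimes_R\,\cR(u)[1]$, since $\cR$ is locally free over $R$. So \eqref{Beil} gives $\Sp M|_{X\times\Gm}=\psi_\infty M\boxtimes_R\cR[1]$. The morphism is obtained by adjunction.
\end{proof}

Let $\mathcal K$ be the pullback of $M\boxtimes L$, shifted by $[1]$, under the smooth map $(\xi,\xi',u,u',v)\mapsto(\xi,uv,\xi',u'v)$. We use $u$ and $w=u+u'$ as coordinates, and let $j_1$ be the open inclusion which adds the divisor $u=\infty$. We write $\psi$ for $\psi_{v=\infty}$.

\begin{lemma}\label{boundary}
\begin{enumerate}
\item $\Sp M\boxtimes\Sp L\simeq\psi\mathcal K$.
\item The adjunction morphisms $j_{1!}\psi\mathcal K\to\psi j_{1!}\mathcal K$ and $\psi j_{1*}\mathcal K\to j_{1*}\psi\mathcal K$ are isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sufficiently large algebra $R'$ of the same kind, $T\mapsto T\otimes T$ defines a morphism $\cR'\to\cR\otimes\cR$. Restriction to the diagonal in the variable $v$, followed by the dual of this morphism, gives
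\[
i^*j_*(q^*M[1]\otimes\cR^\vee)\boxtimes i^*j_*(q^*L[1]\otimes\cR^\vee)\longrightarrow i^*j_*(\mathcal K\otimes\cR'^\vee)[1].
\]
By \eqref{Beil}, taking $\cH^{-2}$ yields a morphism of Hodge modules $\Sp M\boxtimes\Sp L\to\psi\mathcal K$. The local system $\cR^\vee$ consists of functions on the fibres of the universal covering of $\Gm$, and $\cR^\vee\otimes\cR^\vee\to\cR'^\vee$ is their multiplication. On perverse sheaves our morphism is therefore the K\"unneth morphism for nearby cycles. This is an isomorphism for all constructible complexes (\cite{Sa26}, Proposition~1.1), which proves (i).

Claim (ii) can be checked on perverse sheaves. By duality it suffices to show that $\psi j_{1!}\mathcal K$ has zero stalk at each point $(\xi,\xi',u=\infty,w_0)$. This stalk is the inductive limit of the cohomology of $j_{1!}\mathcal K$ on sets
\[
B\times B'\times D_u\times D_w\times\wt D^*_v .
\]
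Here $B,B'$ are small closed balls around $\xi,\xi'$, the sets $D_u,D_w$ are small discs around $\infty,w_0$, and $\wt D_v^*$ is the universal covering of a small punctured disc around $\infty$.

By the Milnor fibration theorem for constructible complexes (cf.~\cite{Sa26}, Lemma~1.2), the direct image of $M|_{B\times\A^1}$ on $\A^1$ has locally constant cohomology outside a large disc. The same holds for $L$ and $B'$. Once the other factors are fixed, we shrink $D_v$ so that $uv$ and $(w-u)v$ lie outside these discs. By proper base change and the K\"unneth formula, the direct image of $j_{1!}\mathcal K$ on $D_u\times D_w\times\wt D_v^*$ then vanishes on $u=\infty$ and has locally constant cohomology elsewhere. A local system on a punctured disc, extended by zero to the centre, has no cohomology. Since $D_w\times\wt D^*_v$ is contractible, the stalk vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
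Let $\pi$ be the projection along $\PP^1_u$. Smooth base change gives $\cH^k\pi_*j_{1?}\mathcal K=q^*\cH^k(M\star_?L)[1]$. Nearby cycles commute with $\cH^k\pi_*$, as $\pi$ is projective (\cite{Sa90}, 2.14). Hence Lemma~\ref{boundary} gives
\[
\Sp\cH^k(M\star_?L)\simeq\cH^k\pi_*\psi j_{1?}\mathcal K\simeq\cH^k\pi_*j_{1?}(\Sp M\boxtimes\Sp L)=\cH^k(\Sp M\star_?\Sp L).
\]
These isomorphisms are compatible with $j_{1!}\to j_{1*}$, because a morphism from a $!$-extension to a $*$-extension is determined by its restriction. Taking images for $k=0$ completes (i).

The functor $\Sp$ fixes the morphism $\delta_0\to\one$, whose pullback under $q$ does not depend on $v$. By (i), it therefore transforms $M\to\Pi M$ into $\Sp M\to\Pi\Sp M$. In particular $\Sp\Pi M$ is acyclic. The kernel and cokernel of $\wt{\Psi(M)}\to\Sp\Pi M$ are then acyclic and supported on $X\times\{0\}$, so they vanish. Thus
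\begin{equation}\label{SpPi}
\Pi\Sp M=\Sp\Pi M=\wt{\Psi(M)} .
\end{equation}
By Lemma~\ref{Pi}(iii), Lemma~\ref{mono} and (i),
\[
\Psi(\cH^0(M\star_*L))=\psi_\infty\Sp(\Pi M\star_*\Pi L)=\psi_\infty\big(\wt{\Psi(M)}\star_*\wt{\Psi(L)}\big)=\Psi(M)\circledast\Psi(L).
\]
This is (ii).

For (iii), put $M_1=\wt{\psi_\infty M}$ and $L_1=\wt{\psi_\infty L}$, and consider the complex
\[
0\to M_1\boxtimes L_1\to(\Sp M\boxtimes L_1)\oplus(M_1\boxtimes\Sp L)\to\Sp M\boxtimes\Sp L\to0 .
\]
By Lemma~\ref{mono}(ii) it is exact on $\{u\neq0\}$ and on $\{u'\neq0\}$, hence on $\{u+u'\neq0\}$. Apply $s_*$ over $\Gm$ and then $\psi_\infty$. Since $M_1$ and $L_1$ are acyclic, the direct images of the first two terms lie in degree zero. By \eqref{SpPi} we have $\Sp M\star_*L_1=\wt{\Psi(M)}\star_*L_1$, and the morphism $M_1\to\Sp M\to\wt{\Psi(M)}$ is induced by $\iota$. The same holds with $M$ and $L$ exchanged. By Lemma~\ref{mono} and (i), the long exact cohomology sequence is the one in (iii).
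\end{proof}

\section{Sharpness of the results}\label{secsharp}

We say that two monodromic Hodge structures have \emph{the same nilpotent orbit} if, up to a shift of indices, they become isomorphic after replacing $(F,\overline F)$ on one of them by $(e^{zN}F,e^{\bar zN}\overline F)$ for some $z\in\CC$. This notion does not depend on the coordinate at $\infty$. For $0<b<1$ let $L_b$ be the Kummer module with residue $b$ at $\infty$.

The first result shows that the Gamma factors cannot be omitted.

\begin{prop}\label{gammaneeded}
Let $V$ be an irreducible complex Hodge module with $H^1_{\rm par}(V)=0$, such that $\psi_\infty V$ is a single Jordan block of size $d\geq3$ and residue $a\neq0$. If $a+b<1$, then $\psi_\infty(V\star L_b)$ and $\psi_\infty V\otimes\psi_\infty L_b$ do not have the same nilpotent orbit.
\end{prop}

The two structures have the same graded Jordan block, and the hypergeometric modules in \cite{DR}, Lemma~5.7, of rank at least three satisfy the hypotheses.

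\begin{proof}
Put $n=A-a$. The space $\psi_\infty V=\Psi(V)$ is free of rank one over $\CC[n]/(n^d)$. The smallest nonzero steps of $F$ and $\overline F$ are lines, spanned by generators $e$ and $e'$ of this module. Write $e=u(n)e'$ with a unit $u$. The coefficient $\theta$ of $n^2$ in $\log(u(n)/u(0))$ is an invariant of the nilpotent orbit. It does not change under the ordinary tensor product with $\psi_\infty L_b$.

By Theorem~\ref{main}, the corresponding generators of $\psi_\infty(V\star L_b)$ are, up to scalars,
\[
\frac{\Gamma(1-a-n)}{\Gamma(1-a-b-n)}\,e\qquad\text{and}\qquad\frac{\Gamma(a+n)}{\Gamma(a+b+n)}\,e' .
\]
So $u(n)$ is multiplied by $\gamma(a+b+n)/\gamma(a+n)$, where $\gamma(z)=\Gamma(z)/\Gamma(1-z)$. The function
\[
(\log\gamma)''(z)=\sum_{k\geq0}\Big(\frac1{(k+z)^2}-\frac1{(k+1-z)^2}\Big)
\]
is strictly decreasing on $(0,1)$. Hence $\theta$ changes.
\end{proof}

Nor can $\Psi$ be replaced by a coarser invariant. If $M\in\catP$ and $1-b$ is not an eigenvalue of the residue of $\Psi(M)$, then $\psi_\infty(M\star L_b)=\Psi(M)\circledast\psi_\infty L_b$. Undoing $G$ and the shifts recovers $\Psi(M)$ from this space. The next result shows that $\Psi$ does contain more than the data used in \cite{DR}.

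\begin{prop}\label{Psineeded}
There are absolutely irreducible rational Hodge modules $V,V'$ with $\psi_\infty V\simeq\psi_\infty V'$ and $H^1_{\rm par}(V)=H^1_{\rm par}(V')=0$, such that $\psi_\infty(V\star L_{1/2})$ and $\psi_\infty(V'\star L_{1/2})$ do not have the same nilpotent orbit, even over $\CC$.
\end{prop}

\begin{proof}
Let $\zeta=e^{2\pi\ii/3}$ and $U=\PP^1\setminus\{\zeta,\zeta^2,\zeta^3\}$. For $r\in\CC^3$ near $(1,1,1)$ consider the finite map
\[
f_r:U\to\A^1,\qquad f_r(z)=\sum_{k=1}^3\frac{r_k}{z-\zeta^k},
\]
and write $f_{r*}\QQ[1]=\QQ[1]\oplus V_r$. For $r=(1,1,1)$ we have $f_r=3z^2/(z^3-1)$, which has four simple critical points with distinct values. So for $r$ near this point the monodromy group is $S_3$ and $V_r$ is absolutely irreducible. Also $\psi_\infty V_r=\QQ^2$ with trivial monodromy, and $H^1_{\rm par}(V_r)=H^1(\PP^1,\QQ)=0$.

The structure $\Psi(V_r)$ is the limit of $H^1(U,f_r^{-1}(t))$, which is an extension of $\QQ(-1)^2$ by $W_0=\QQ^3/\QQ$. It is unipotent with $N^2=0$, so the operator $G$ for the product with $\psi_\infty L_{1/2}$ has the form $e^{zN}$. By Theorem~\ref{main}, $\psi_\infty(V_r\star L_{1/2})$ has the nilpotent orbit of $\Psi(V_r)$, apart from the sign of $T_s$.

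The step $F^1$ of $H^1(U,f_r^{-1}(t))$ consists of the classes of $\omega_c=\sum_kc_k\,dz/(z-\zeta^k)$ with $\sum c_k=0$. The structure splits over $\RR$, or equivalently over $\CC$, exactly when $\omega_c+\overline{\omega_c}=0$ in cohomology for all real $c$. This form is the differential of $\sum_kc_k\log|z-\zeta^k|^2$. Its class is therefore, up to sign, the vector in $\RR^3/\RR$ of the values of this function on $f_r^{-1}(t)$. The points of the fibre satisfy $z_k-\zeta^k\sim r_k/t$, so the vector is
\[
\Big(c_k\log\frac{|r_k|^2}{3|t|^2}\Big)_{k=1,2,3}+o(1).
\]
In the nilpotent orbit the term $o(1)$ is dropped. The resulting class vanishes for all $c$ if and only if $|r_k|^2=3|t|^2$ for all $k$. Thus the orbit contains a split structure if and only if $|r_1|=|r_2|=|r_3|$. Take $V=V_{(1,1,1)}$, and $V'=V_r$ with $|r_1|\neq|r_2|$.
\end{proof}

\begin{rem}\label{plane}
Theorem~\ref{families} allows any base, but the group $\A^1$ cannot be replaced by $\A^2$. Define $\Sp$ on $\A^2$ by scalar multiplication as before, and let $M_c$, $c\neq0$, be the constant Hodge module on the parabola $x_2=cx_1^2$. Then $\Sp M_c$ is supported on the line $x_1=0$. Rescaling $x_1$ fixes this line pointwise and carries $M_c$ to $M_1$, so $\Sp M_c\simeq\Sp M_1$. On the other hand, the sum map
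\[
(x,y)\mapsto(x+y,\;x^2+cy^2)
\]
has degree two for $c=1$ and degree one for $c=-1$. Since $\Sp$ preserves the generic rank, $\Sp(M_1\star M_1)$ and $\Sp(M_1\star M_{-1})$ are not isomorphic. So on $\A^2$ the specializations of the factors do not determine that of the convolution.
\end{rem}

\end{document}
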